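\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\par\noindent\emph{Proof of the claim.} }{\hfill$\lrcorner$\par\medskip}

\newcommand{\Xo}{\chi_{\mathsf{odd}}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}

\title{Odd colorings of graphs of bounded rank-width,\\ and a conjecture of Scott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ whose components have even order, $\Xo(G)$ is the least number of parts in a partition of $V(G)$ into sets that induce subgraphs with all degrees odd. We prove that $\Xo(G)\le 648\cdot\rw^3$, where $\rw$ is the rank-width of $G$. It follows that $\Xo$ can be computed in time $2^{\Ocal(\rw^4)}\cdot n^{\Ocal(1)}$ on $n$-vertex graphs. This removes the number of colors from the running time of an algorithm of Belmonte and Sau, and answers two of their questions. We also prove that $\Xo(G)\le\lceil\sqrt{12n}\,\rceil$, which confirms a conjecture of Scott and is tight up to the constant factor.

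\medskip
\noindent\textbf{Keywords:} odd subgraph; odd coloring; rank-width; parameterized complexity; Scott's conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{even} if all its degrees are even, and \emph{odd} if all its degrees are odd. By a classical theorem of Gallai (cf.~\cite{Lov}), two even induced subgraphs always suffice to partition the vertices of a graph. Odd subgraphs behave differently. Large ones do exist: Ferber and Krivelevich~\cite{FK} proved that every $n$-vertex graph without isolated vertices has an odd induced subgraph on $\Omega(n)$ vertices, and Zeng~\cite{Zeng} recently obtained the bound $n/5$. A partition into odd induced subgraphs, however, may need many parts. Scott~\cite{Scott01} proved that one exists exactly when every component has even order. The least number of parts is then the \emph{odd chromatic number} $\Xo(G)$. In this introduction we only consider graphs for which it is defined.

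\smallskip

Belmonte and Sau~\cite{BS} showed that $\Xo(G)\le q$ can be decided in time $2^{\Ocal(q\cdot\rw)}\cdot n^{\Ocal(1)}$ on graphs of rank-width $\rw$. They asked whether computing $\Xo$ is fixed-parameter tractable (\textsf{FPT}) by rank-width alone, and whether $\Xo$ is bounded by a function of the rank-width. They proved that $\Xo(G)\le\tw(G)+1$, where $\tw$ denotes tree-width, and that cographs need at most three colors. Belmonte, Harutyunyan, K\"ohler, and Melissinos~\cite{BHKM} later bounded $\Xo$ by three times the modular-width. As far as we know, the question of boundedness has remained open even for rank-width one, that is, for distance-hereditary graphs.

\smallskip

The behavior of $\Xo$ in terms of $n$ has also been open. If $s\equiv 0,3\pmod 4$, subdividing each edge of $K_s$ once gives a graph with $s(s+1)/2$ vertices and odd chromatic number $s$ (cf.~\cite{Scott01,BS}), so about $\sqrt{2n}$ colors may be needed. Scott~\cite{Scott01} proved that $\Xo(G)=\Ocal(n/\sqrt{\log\log n})$ and conjectured that $\Ocal(\sqrt n)$ colors always suffice; see also~\cite{BHKM}, where the conjecture is proved for graphs of girth at least seven.

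\medskip
\noindent\textbf{Our contribution.} We answer both questions of Belmonte and Sau positively. Our main result, Theorem~\ref{thm:rw}, states that
\[
\Xo(G)\le 648\cdot\rw(G)^3 .
\]
Hence $\Xo$ can be computed in time $2^{\Ocal(\rw^4)}\cdot n^{\Ocal(1)}$ (Corollary~\ref{cor:fpt}). In contrast, computing the usual chromatic number is \textsf{W}[1]-hard by clique-width, and hence by rank-width~\cite{FGLS}. Subdivided cliques show that any bound must be at least linear in the rank-width; we do not determine the optimal exponent.

The proof goes through the layers of a breadth-first search, starting from the last one. At each layer we remove $\Ocal(\rw^2)$ odd sets and pass the remaining vertices to the previous layer, grouped in pairwise non-adjacent pieces. We then show that only $\Ocal(\rw)$ of these steps interact across any cut of a decomposition tree, so that $\Ocal(\rw)$ palettes suffice for all of them. We borrow two ideas. A theorem of Zeng~\cite{Zeng} allows us to ignore the edges inside the layers, and the use of designated neighbors to correct the parities of a dominating set comes from the work on large odd subgraphs~\cite{Scott92,Zeng}.

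Our second result, Theorem~\ref{thm:sqrt}, proves Scott's conjecture in the form $\Xo(G)\le\lceil\sqrt{12n}\,\rceil$. Graphs of small maximum degree are covered by a result of~\cite{BHKM}. We show that a vertex of large degree allows us to reduce the order of the largest block substantially at the cost of three colors.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} contains the definitions and the known results that we use. The bound in terms of rank-width and the \textsf{FPT} algorithm are in Section~\ref{sec:rw}, and the proof of Scott's conjecture is in Section~\ref{sec:sqrt}. Section~\ref{sec:concl} discusses the remaining gaps.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.} All graphs are finite and simple. We write $[k]=\{1,\dots,k\}$ and $N_X(v)=N(v)\cap X$. For disjoint sets $X,Y\subseteq V(G)$, the bipartite graph $G[X,Y]$ has vertex set $X\cup Y$ and consists of the edges of $G$ between $X$ and $Y$. A set $S$, possibly empty, is \emph{odd} (resp.\ \emph{even}) \emph{in $G$} if $G[S]$ is odd (resp.\ even). Odd sets have even size. An \emph{odd $q$-coloring} of $G$ is a partition of $V(G)$ into $q$ odd sets. A \emph{block} is a maximal connected subgraph that has no cut vertex of its own.

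\medskip
\noindent\textbf{Rank-width.} A \emph{decomposition tree} of $G$ is a rooted tree $T$ whose leaves are the vertices of $G$ and whose other nodes have two children each. For a node $w$, let $V_w$ be the set of leaves of the subtree rooted at $w$, and let $\overline{V_w}=V(G)\setminus V_w$. The \emph{width} of $T$ is the largest rank over $\F$, taken over all nodes $w$, of the adjacency matrix between $V_w$ and $\overline{V_w}$. The \emph{rank-width} $\rw(G)$ is the least width of a decomposition tree~\cite{OS}. It does not increase when vertices are deleted, and $\rw(G)\le\tw(G)+1$~\cite{Oum}.

An edge \emph{crosses} $w$ if it has exactly one end in $V_w$. We denote by $\dep(w)$ the distance from $w$ to the root, and by $\lambda(u,v)$ the depth of the lowest common ancestor of two leaves $u$ and $v$. Thus, for $u\in V_w$, we have $v\notin V_w$ if and only if $\lambda(u,v)<\dep(w)$.

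\begin{lemma}\label{lem:rank}
Let $w$ be a node of a decomposition tree of $G$ of width at most $r$, and let $\{A,B\}=\{V_w,\overline{V_w}\}$.
\begin{itemize}
\item[\textup{(a)}] If $a_1,\dots,a_s\in A$ and $b_1,\dots,b_s\in B$ satisfy $a_ib_i\in E(G)$ for all $i$ and $a_ib_j\notin E(G)$ for all $i<j$, then $s\le r$.
\item[\textup{(b)}] Every $Z\subseteq A$ has a subset $Z'$ of size at most $r$ such that every vertex of $B$ with a neighbor in $Z$ has a neighbor in $Z'$.
\item[\textup{(c)}] Every $Z\subseteq A$ with $|Z|>r$ has a non-empty subset in which every vertex of $B$ has an even number of neighbors.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the adjacency matrix with rows $A$ and columns $B$. In (a) it contains an $s\times s$ triangular submatrix with ones on the diagonal. For (b), take a basis among the rows indexed by $Z$. For (c), take a linear dependency among these rows.
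\end{proof}

\noindent\textbf{Known results.} We use the following statements.
\begin{itemize}
\item[(K1)] (Gallai, cf.~\cite{Lov}.) The vertex set of every graph can be partitioned into two even sets, and also into an even set and an odd set.
\item[(K2)] (Scott~\cite{Scott01}.) Every graph whose components have even order has an odd coloring.
\item[(K3)] (Zeng~\cite[Theorem 1.2]{Zeng}.) If $G[X,Y]$ is odd, then $X\cup Y$ can be partitioned into two sets that are odd in $G$.
\item[(K4)] (Belmonte et al.~\cite{BHKM}.) A connected graph $G$ of even order and maximum degree $\Delta$ satisfies $\Xo(G)\le 2\Delta-1$.
\item[(K5)] (Belmonte and Sau~\cite{BS}.) Given a decomposition tree of $G$ of width $r$, one can decide whether $\Xo(G)\le q$ in time $2^{\Ocal(qr)}\cdot n^{\Ocal(1)}$.
\item[(K6)] (Oum and Seymour~\cite{OS}.) A decomposition tree of $G$ of width at most $3\,\rw(G)+1$ can be computed in time $2^{\Ocal(\rw(G))}\cdot n^{\Ocal(1)}$.
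\end{itemize}

\section{A bound in terms of rank-width and an \textsf{FPT} algorithm}\label{sec:rw}

We first prove the combinatorial bound, and then derive the algorithm from it.

\begin{theorem}\label{thm:rw}
Let $r\ge1$ be an integer, and let $G$ be a graph of rank-width at most $r$ whose components have even order. Then
\[
\Xo(G)\le 24r\,(10r^2+13r+4)\le 648\,r^3 .
\]
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Fix a decomposition tree $T$ of $G$ of width at most $r$, and let
\[
M=5r^2+2r+1,\qquad k=2M+r,\qquad q=k+8r+2=10r^2+13r+4 .
\]
We proceed through five claims. The first three lead to a procedure for two consecutive layers of a breadth-first search, and the last two put the layers together.

Say that a graph $F$ with $V(F)\subseteq V(G)$, not necessarily a subgraph of $G$, is \emph{thin} if, for every node $u$ of $T$, at most $r$ vertices of $V(F)\cap V_u$ have an $F$-neighbor outside $V_u$. Adjacency refers to $G$ unless we say otherwise. The first claim gives an odd coloring of a hypergraph of neighborhoods, in the sense of Cheilaris et al.~\cite{CKP}.

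\begin{claim}\label{cl:color}
Let $F$ be a thin graph with vertex set $H$. Then $F$ has a proper coloring $c\colon H\to[k]$ such that, for every $y\in V(G)$ with $N_H(y)\neq\emptyset$, some color appears an odd number of times on $N_H(y)$.
\end{claim}
\begin{proofclaim}
We use induction on $|H|$. If $|H|\le k$, we give distinct colors to all vertices of $H$. Otherwise, let $w$ be a deepest node with $|H\cap V_w|\ge M$. By considering its two children we get $|H\cap V_w|\le 2M-2$.

We select $r+1$ vertices of $H\cap V_w$ as follows. Let $Z_1=H\cap V_w$. For $i=1,\dots,r+1$, suppose that $Z_i\subseteq Z_1$ has been defined and that $|Z_i|\ge M-5r(i-1)$; note that this number is at least $2r+1$. Let $u_i$ be a deepest node of the subtree rooted at $w$ such that $B_i=Z_i\cap V_{u_i}$ has at least $2r+1$ elements. Then $|B_i|\le4r$. By Lemma~\ref{lem:rank}(b), there are sets $I_i\subseteq B_i$ and $J_i\subseteq Z_i\setminus B_i$, of size at most $r$ each, such that
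\begin{itemize}
\item every vertex outside $V_{u_i}$ with a neighbor in $B_i$ has a neighbor in $I_i$, and
\item every vertex of $V_{u_i}$ with a neighbor in $Z_i\setminus B_i$ has a neighbor in $J_i$.
\end{itemize}
Since $|B_i\setminus I_i|>r$ and $F$ is thin, we can choose $s_i\in B_i\setminus I_i$ whose $F$-neighbors all lie in $V_{u_i}$. We let $Z_{i+1}=Z_i\setminus(B_i\cup J_i)$, so that $|Z_{i+1}|\ge|Z_i|-5r$.

Let $S_0=\{s_1,\dots,s_{r+1}\}$. The sets $B_i\cup J_i$ are pairwise disjoint, so $S_0$ is disjoint from all the sets $I_i$ and $J_i$. For $i<j$ we have $s_j\in Z_i\setminus B_i$, and hence $s_j\notin V_{u_i}$. Thus $S_0$ is independent in $F$, and all its $F$-neighbors lie in $V_w$. Moreover, a common neighbor in $G$ of $s_i$ and $s_j$, with $i<j$, has a neighbor in $I_i$ if it lies outside $V_{u_i}$, and a neighbor in $J_i$ otherwise. Therefore,
\begin{equation}\label{eq:escape}
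\text{every vertex with at least two neighbors in $S_0$ has a neighbor in $H\setminus S_0$.}
\end{equation}

By Lemma~\ref{lem:rank}(c), there is a non-empty set $S\subseteq S_0$ in which every vertex outside $V_w$ has an even number of neighbors. Let $c$ be the coloring given by induction for the thin graph $F-S$. Let $e_1,\dots,e_k$ be the unit vectors of $\F^k$, and for $y\in V(G)$ let
\[
\tau(y)=\sum_{h\in N_{H\setminus S}(y)}e_{c(h)} .
\]
For $y\in V_w$, the contribution of $H\setminus V_w$ to $\tau(y)$ is a linear function of the row of $y$ in the adjacency matrix between $V_w$ and $\overline{V_w}$. Hence the vectors $\tau(y)$ with $y\in V_w$ and the vectors $e_{c(h)}$ with $h\in(H\setminus S)\cap V_w$ together span a space of dimension at most $r+2M-2<k$. We choose $a\in[k]$ such that $e_a$ is not in this space, and give color $a$ to all the vertices of $S$.

This is a proper coloring of $F$, because $S$ is independent in $F$ and $a$ is not used on $(H\setminus S)\cap V_w$. Now let $y$ have a neighbor in $H$. If $|N_S(y)|$ is odd, then $y\in V_w$, and the parities of the colors on $N_H(y)$ are given by $\tau(y)+e_a\neq0$. If $|N_S(y)|$ is even, they are given by $\tau(y)$. In that case $y$ has a neighbor in $H\setminus S$, either because $N_S(y)=\emptyset$ or by~\eqref{eq:escape}, so $\tau(y)\neq0$ by induction.
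\end{proofclaim}

Next we choose the set $H$ to which Claim~\ref{cl:color} will be applied. Each $h_i\in H$ comes with a neighbor $p_i$ that will be used to correct its parity.

\begin{claim}\label{cl:select}
Let $X,Y\subseteq V(G)$ be disjoint sets such that every vertex of $Y$ has a neighbor in $X$. There are sets $H=\{h_1,\dots,h_m\}\subseteq X$ and $P=\{p_1,\dots,p_m\}\subseteq Y$ such that:
\begin{itemize}
\item[\textup{(i)}] every vertex of $Y$ has a neighbor in $H$;
\item[\textup{(ii)}] $h_ip_i\in E(G)$ for all $i$, and $h_ip_j\notin E(G)$ for all $i<j$;
\item[\textup{(iii)}] every vertex of $X$ has at most $4r$ neighbors in $P$;
\item[\textup{(iv)}] the graph $F$ on $H$ in which two vertices are adjacent when they have a common neighbor in $P$ is thin.
\end{itemize}
\end{claim}
\begin{proofclaim}
For $y\in Y$, let $d(y)=\min\{\lambda(x,y):x\in N_X(y)\}$. We start with $Y_1=Y$ and do the following for $i=1,2,\dots$, as long as $Y_i\neq\emptyset$:
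\begin{enumerate}
\item Choose $p_i\in Y_i$ with $d(p_i)$ maximum.
\item Among the edges $xy$ with $x\in N_X(p_i)$ and $y\in Y_i$, choose one with $\lambda(x,y)$ minimum. Let $h_i=x$, $y_i=y$, and $\lambda_i=\lambda(x,y)$.
\item Let $Y_{i+1}=Y_i\setminus N(h_i)$.
\end{enumerate}
Properties (i) and (ii) hold by construction. The edges between $p_j$ and $X$ are candidates in round $j$, so
\begin{equation}\label{eq:mono}
\lambda_j\le d(p_j)\le d(p_i)\qquad\text{whenever } i\le j .
\end{equation}
For every node $u$ of $T$, we have the following two bounds.
\begin{itemize}
\item[(A)] At most $r$ indices $i$ satisfy $h_i\in V_u$ and $\lambda_i<\dep(u)$.
\item[(B)] At most $r$ indices $i$ satisfy $h_i\notin V_u$ and $p_i\in V_u$.
\end{itemize}
Both follow from Lemma~\ref{lem:rank}(a). For (A) we apply it to the edges $h_iy_i$, noting that $y_i\notin V_u$ and that $h_iy_j\notin E(G)$ for $i<j$. For (B) we apply it to the edges $h_ip_i$.

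To prove (iii), let $x\in X$ have a neighbor in $P$, and choose such a neighbor $p_j$ with $\ell=\lambda(x,p_j)$ minimum. Let $z$ be the ancestor of $x$ of depth $\ell$, so that $N_P(x)\subseteq V_z$. Every $p_i\in N_P(x)$ satisfies $\lambda_i\le\ell$. Indeed, if $i\le j$, then the edge $xp_j$ is a candidate in round $i$, and if $i>j$, then $\lambda_i\le d(p_j)\le\ell$ by~\eqref{eq:mono}. Hence, for each of the two children $u$ of $z$, every index $i$ with $p_i\in N_P(x)\cap V_u$ is counted in (A) or in (B). It follows that $|N_P(x)|\le4r$.

To prove (iv), suppose that $h_j\in V_u$ and $h\in H\setminus V_u$ have a common neighbor $p_i$. One of the edges $p_ih_j$ and $p_ih$ crosses $u$, so $d(p_i)<\dep(u)$. By (ii) we have $i\le j$, and so $\lambda_j<\dep(u)$ by~\eqref{eq:mono}. By (A), there are at most $r$ such vertices $h_j$.
\end{proofclaim}

\begin{claim}\label{cl:layer}
Let $X,Y\subseteq V(G)$ be disjoint sets such that every vertex of $Y$ has a neighbor in $X$. Then $X\cup Y$ can be partitioned into $q$ sets that are odd in $G[X,Y]$ and a set $R$ such that every vertex of $R\cap Y$ has exactly one neighbor in $R\cap X$, and every vertex of $R\cap X$ has an even number of neighbors in $R\cap Y$.
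\end{claim}
\begin{proofclaim}
Let $Y^*$ be the set of vertices of $Y$ with at least two neighbors in $X$. We apply Claim~\ref{cl:select} to $X$ and $Y^*$ to obtain $H$, $P$, and $F$, and then Claim~\ref{cl:color} to obtain $c\colon H\to[k]$. In the rest of the proof of this claim we work in the graph $G[X,Y]$.

\smallskip
\noindent\textbf{Step 1.} We give to every $y\in Y\setminus P$ with a neighbor in $H$ a color that appears an odd number of times on $N_H(y)$. Then we consider $p_1,\dots,p_m$ in this order. If $h_i$ currently has an even number of neighbors of color $c(h_i)$, we give that color to $p_i$. Otherwise, we give to $p_i$ the color of one of its neighbors in $H\setminus\{h_i\}$, and we leave $p_i$ uncolored if there is no such neighbor.

As $c$ is a proper coloring of $F$, the vertices of $N_H(p_i)$ have distinct colors. Hence $p_i$, if colored, has exactly one neighbor of its own color, and $h_i$ has an odd number of neighbors of its own color once $p_i$ has been considered. By (ii), the latter number does not change afterwards. So the $k$ color classes are odd sets, and we remove them.

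Every remaining vertex $y\in Y$ still has a remaining neighbor: either $y$ has no neighbor in $H$, or $y\in P\subseteq Y^*$ and it has exactly one neighbor in $H$. Moreover, by (i), all the remaining vertices of $Y^*$ belong to $P$.

\smallskip
\noindent\textbf{Step 2.} As long as some remaining $y\in Y$ has at least two remaining neighbors, we choose one of them, say $x$, and remove a star centered at $x$. Its leaves are all the remaining neighbors of $x$ other than $y$, together with $y$ if this is needed to make the number of leaves odd. The star is an odd set, and after its removal every remaining vertex of $Y$ still has a remaining neighbor.

An edge between two of these stars joins the center of one to a leaf of the other. This leaf has two neighbors in $X$, so it belongs to $P$. By (iii), any $s$ of the stars are joined by at most $4rs$ edges. Thus the graph obtained by contracting each star to a vertex is $8r$-degenerate, and a proper coloring of it groups the stars into $8r+1$ odd sets.

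\smallskip
\noindent\textbf{Step 3.} Now every remaining vertex of $Y$ has exactly one remaining neighbor. The remaining graph is therefore a disjoint union of stars centered in $X$, possibly without leaves. The stars with an odd number of leaves form one more odd set, and the other stars form $R$. We have used $k+(8r+1)+1=q$ odd sets.
\end{proofclaim}

Fix a vertex of $G$, and let $L_i$ be the set of vertices at distance $i$ from it. Let $L_\rho$ be the last non-empty layer, and write $L_{\ge i}=\bigcup_{j\ge i}L_j$. Let $G'$ be the spanning subgraph of $G$ formed by the edges between consecutive layers. Equivalently, $G'$ consists of all the edges of $G$ between the layers of even index and the layers of odd index. By (K3), every odd set of $G'$ can be partitioned into two odd sets of $G$. It therefore suffices to prove that $\Xo(G')\le12rq$.

\begin{claim}\label{cl:bfs}
There is a partition of $V(G)$ into sets $W_1,\dots,W_\rho$, possibly empty, such that for every $i\in[\rho]$:
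\begin{itemize}
\item[\textup{(W1)}] $W_i\subseteq L_{\ge i-1}$, and $W_i$ is partitioned into sets $W_i^1,\dots,W_i^q$ that are odd in $G'$;
\item[\textup{(W2)}] no edge of $G'$ joins $W_i\cap L_{\ge i+1}$ to a set $W_j$ with $j<i$.
\end{itemize}
\end{claim}
\begin{proofclaim}
We define $W_\rho,\dots,W_1$ in this order. Writing $R_i=L_{\ge i}\setminus\bigcup_{j>i}W_j$, we maintain the following invariant:
\begin{quote}
Every component of $G'[R_i]$ has exactly one vertex in $L_i$, called its \emph{top}. In $G'[R_i]$, the tops have even degree and all other vertices have odd degree.
\end{quote}
It holds for $R_\rho=L_\rho$, which is independent in $G'$. Suppose that it holds for some $i\ge1$, and apply Claim~\ref{cl:layer} to $X=L_{i-1}$ and $Y=R_i\cap L_i$, obtaining parts $C_1,\dots,C_q$ and $R$. For each part $C$, let $C^+$ be the union of $C$ and the vertex sets of the components of $G'[R_i]$ whose top is in $C$. The sets $C^+$ partition $L_{i-1}\cup R_i$. The degree of a vertex of $C$ has the same parity in $G'[C^+]$ as in $G'[C]$, and the vertices of $C^+\setminus C$ have odd degree in $G'[C^+]$. Hence the sets $W_i^a=C_a^+$, for $a\in[q]$, are odd in $G'$, and we let $W_i$ be their union. Then $R_{i-1}=R^+$, and the invariant for $i-1$ follows from the properties of $R$.

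At the end, $G'[R_0]$ has at most one component, since $|L_0|=1$. Such a component would have exactly one vertex of even degree, and hence odd order. As $|V(G)|$ and all the $|W_i|$ are even, we conclude that $R_0=\emptyset$. So we have a partition satisfying (W1).

For (W2), suppose that $v\in W_i\cap L_{\ge i+1}$ has a $G'$-neighbor $u\in W_j$ with $j<i$. Then $u\in L_{\ge i}$, so both $u$ and $v$ belong to $R_i$. But the component of $G'[R_i]$ that contains $v$ is included in $W_i$, a contradiction.
\end{proofclaim}

The \emph{owner} of an edge of $G'$ with ends in $W_i$ and $W_j$ is the index $\max\{i,j\}$.

\begin{claim}\label{cl:owners}
For every node $w$ of $T$, the edges of $G'$ that cross $w$ have at most $8r$ distinct owners.
\end{claim}
\begin{proofclaim}
Call an edge with owner $i$ \emph{shallow} if it has an end in $L_{i-1}\cup L_i$, and \emph{deep} otherwise.

For every $s$ such that some edge between $L_{s-1}$ and $L_s$ crosses $w$, choose such an edge $a_sb_s$, with $a_s\in L_{s-1}$ and $b_s\in L_s$. If $s<s'$, then $a_sb_{s'}\notin E(G)$. We split these indices according to whether $a_s\in V_w$, and apply Lemma~\ref{lem:rank}(a) to each group. This shows that there are at most $2r$ of them. A shallow edge between $L_{s-1}$ and $L_s$ has owner $s-1$, $s$, or $s+1$. Thus the shallow edges crossing $w$ have at most $6r$ owners.

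By (W1) and (W2), a deep edge with owner $i$ has both ends in $W_i\cap L_{\ge i+1}$. For every owner $i$ of a deep edge crossing $w$, choose such an edge $a'_ib'_i$, where $a'_i$ is the end in a layer of even index. For $i\neq j$, property (W2) gives $a'_ib'_j\notin E(G')$. Since the layers of $a'_i$ and $b'_j$ have indices of different parity, also $a'_ib'_j\notin E(G)$. Splitting according to whether $a'_i\in V_w$ and applying Lemma~\ref{lem:rank}(a) again, we get at most $2r$ such owners.
\end{proofclaim}

We can now color $G'$. For $i\in[\rho]$, let $U_i$ be the union, over all edges $uv$ of $G'$ with owner $i$, of the path of $T$ between the leaves $u$ and $v$. The components of $U_i$ are called the \emph{territories of index $i$}, and territories of different indices are regarded as different. By Claim~\ref{cl:owners}, every edge of $T$, and hence every leaf, lies in at most $8r$ territories. A territory that contains a non-leaf node contains at least two of the at most three edges incident with it. So every node lies in at most $12r$ territories.

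Order the territories by non-decreasing depth of their highest node. Every territory that precedes a territory $K$ and intersects it contains the highest node of $K$. We can therefore greedily assign to each territory a \emph{palette} in $[12r]$ so that intersecting territories get different palettes.

By (W1), every vertex $v\in W_i$ has a $G'$-neighbor in $W_i$, so it belongs to a unique territory $K(v)$ of index $i$. If $v\in W_i^a$, we color $v$ with the pair formed by the palette of $K(v)$ and the number $a$. Consider an edge $uv$ of $G'$ with owner $i$, where $v\in W_i$. The path of $T$ between $u$ and $v$ lies in $K(v)$. If $u\in W_i$, then $K(u)=K(v)$. Otherwise $K(u)$ and $K(v)$ are different territories that both contain the leaf $u$, so their palettes differ. Thus an edge of $G'$ is monochromatic if and only if its ends lie in the same set $W_i^a$. As these sets are odd in $G'$, we have an odd coloring of $G'$ with $12rq$ colors, and the theorem follows.
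\end{proof}

In particular, distance-hereditary graphs have bounded odd chromatic number, a case singled out in~\cite{BS}. We also obtain the announced algorithm.

\begin{corollary}\label{cor:fpt}
Given an $n$-vertex graph $G$ of rank-width $\rw$, one can compute $\Xo(G)$, or report that $G$ has no odd coloring, in time $2^{\Ocal(\rw^4)}\cdot n^{\Ocal(1)}$.
\end{corollary}
\begin{proof}
If some component has odd order, there is no odd coloring. Otherwise we compute a decomposition tree by (K6), and run the algorithm of (K5) for $q=1,2,\dots$ until it accepts. By Theorem~\ref{thm:rw}, this happens for some $q\le648\cdot\rw^3$.
\end{proof}

\section{A bound in terms of the order}\label{sec:sqrt}

In this section we prove Scott's conjecture. The argument is independent of Section~\ref{sec:rw}.

\begin{theorem}\label{thm:sqrt}
Every $n$-vertex graph $G$ whose components have even order satisfies $\Xo(G)\le\lceil\sqrt{12n}\,\rceil$, and this bound is tight up to a constant factor.
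\end{theorem}

\begin{proof}
Tightness is shown by the subdivided cliques of Section~\ref{sec:intro}. For the upper bound we allow arbitrary prescribed parities. An \emph{instance} is a pair $(G,t)$ with $t\colon V(G)\to\F$, and we write $t(S)=\sum_{v\in S}t(v)$. The instance is \emph{feasible} if $t(V(C))=0$ for every component $C$ of $G$. A set $S$ is \emph{valid} if $|N_S(v)|\equiv t(v)\pmod2$ for all $v\in S$, and the instance is \emph{$q$-colorable} if $V(G)$ can be partitioned into $q$ valid sets, possibly empty.

An instance has a partition into valid sets if and only if it is feasible. Necessity follows from the handshake lemma. For sufficiency, attach a pendant vertex to every $v$ with $t(v)=0$, apply (K2), and note that each pendant vertex gets the color of its neighbor.

We first reduce the problem to blocks; a similar gluing of colorings along small separators is used in~\cite{BHKM}.

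\begin{claim}\label{cl:blocks}
Let $(G,t)$ be feasible. If every feasible instance on every block of $G$ is $q$-colorable, then so is $(G,t)$.
\end{claim}
\begin{proofclaim}
We use induction on the number of blocks. We may assume that $G$ is connected and has a cut vertex $v$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, have at least two vertices each, and share only $v$. For $i\in[2]$, let $t_i$ agree with $t$ on $V(G_i)\setminus\{v\}$, and let $t_i(v)=t(V(G_i)\setminus\{v\})$. Both instances $(G_i,t_i)$ are feasible, and hence $q$-colorable by induction. We permute the colors so that the two colorings agree on $v$. Since $t_1(v)+t_2(v)=t(v)$, their union is a $q$-coloring of $(G,t)$.
\end{proofclaim}

We prove by induction on $n$ that every feasible instance $(G,t)$ with $n$ vertices is $q$-colorable for every positive integer $q$ with $q^2\ge12n$. The theorem is the case where $t$ is identically $1$. The statement is clear for $n\le2$. By Claim~\ref{cl:blocks} and induction, we may thus assume that $G$ is $2$-connected and $n\ge3$, so that $q\ge6$.

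We first look for a vertex $h$ and a set $Z\subseteq N(h)$ such that
\begin{equation}\label{eq:Z}
|Z|\ge q/2,\quad\text{and either $t=1$ on $Z$, or $t=0$ on $Z\cup\{h\}$.}
\end{equation}
\begin{itemize}
\item[]\textbf{Case 1}: $t$ is identically $1$. If $G$ has maximum degree at most $q/2$, then $(G,t)$ is $q$-colorable by (K4). Otherwise we take a vertex $h$ of maximum degree and $Z=N(h)$.
\item[]\textbf{Case 2}: some vertex $h$ has $t(h)=0$. If $|N(h)|<q$, we color the feasible instance on $G-h$ by induction, and complete the $q$-coloring by giving $h$ a color that does not appear on $N(h)$. Otherwise $t$ is constant on some set $Z\subseteq N(h)$ of size at least $q/2$.
\end{itemize}
So we may assume that $h$ and $Z$ satisfy~\eqref{eq:Z}.

Delete the vertex $z_0=h$ from $G$. Then, as long as the current graph contains a vertex of $Z$ that is not a cut vertex of it, delete such a vertex. Let $z_0,z_1,\dots,z_s$ be the deleted vertices in order, and let $D$ be the set of these vertices. Every graph met in this process is connected or empty.

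\begin{claim}\label{cl:small}
Every block of $G-D$ has at most $n-q/2$ vertices.
\end{claim}
\begin{proofclaim}
Let $B$ be a block of $G-D$, and root the block-cut tree of $G-D$ at $B$. Every $z\in Z\setminus D$ is a cut vertex of $G-D$, so it has a child block, in which we choose a vertex other than $z$. The chosen vertices are distinct and lie outside $B$. Hence $|V(B)|\le n-|D|-|Z\setminus D|\le n-|Z|\le n-q/2$.
\end{proofclaim}

\begin{claim}\label{cl:three}
There are three disjoint valid sets whose union contains $D$ and whose removal leaves a feasible instance.
\end{claim}
\begin{proofclaim}
Let $D'=D$ if $t(D)=0$, and $D'=D\setminus\{z_s\}$ otherwise. In the latter case $t(z_s)=1$; this is immediate if $s=0$, and follows from~\eqref{eq:Z} if $s\ge1$. So $t(D')=0$ in both cases. Since $G-D'$ is connected or empty, the instance on $G-D'$ is feasible.

We show that $D'$ can be partitioned into two valid sets. If $t=0$ on $D'$, which includes the case $D'=\emptyset$, this is the first part of (K1). Otherwise $h\in D'$ and $t=1$ on $D'\setminus\{h\}$. By (K1), we can partition $D'\setminus\{h\}$ into an odd set $D_{\mathsf o}$ and an even set $D_{\mathsf e}$. The set $D_{\mathsf o}$ is valid. In $G[D_{\mathsf e}\cup\{h\}]$, every vertex of $D_{\mathsf e}$ has odd degree. The degree of $h$ is $|D_{\mathsf e}|\equiv|D'\setminus\{h\}|\equiv t(h)\pmod2$, because $|D_{\mathsf o}|$ is even and $t(D')=0$. Hence $D_{\mathsf e}\cup\{h\}$ is valid as well.

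If $D'=D$, the third set is empty. Otherwise we take any partition of $V(G)\setminus D'$ into valid sets, and let the third set be the part that contains $z_s$. The other parts show that the remaining instance is feasible.
\end{proofclaim}

Remove the three sets of Claim~\ref{cl:three}. The remaining graph is a subgraph of $G-D$, so its blocks have at most $n-q/2$ vertices by Claim~\ref{cl:small}. Since
\[
12\,(n-q/2)\le q^2-6q\le(q-3)^2,
\]
the remaining instance is $(q-3)$-colorable by induction and Claim~\ref{cl:blocks}. Hence $(G,t)$ is $q$-colorable.
\end{proof}

\section{Further research}\label{sec:concl}

The main question left open is whether $\Xo(G)=\Ocal(\rw(G))$. This would be best possible, because the subdivided $K_s$ has tree-width $s-1$, and thus rank-width at most $s$. We were unable to prove or disprove it. The cubic bound of Theorem~\ref{thm:rw} is the product of the $\Ocal(r^2)$ colors of Claim~\ref{cl:color} and the $\Ocal(r)$ palettes given by Claim~\ref{cl:owners}. A version of Claim~\ref{cl:color} with $\Ocal(r)$ colors would give a quadratic bound with no other change to the proof.

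There is also a gap in the running time. As observed in~\cite{BS}, under the Exponential Time Hypothesis $\Xo$ cannot be computed in time $2^{o(\tw\log\tw)}\cdot n^{\Ocal(1)}$, and hence not in time $2^{o(\rw\log\rw)}\cdot n^{\Ocal(1)}$. A linear bound on $\Xo$ would lower the exponent in Corollary~\ref{cor:fpt} to $\Ocal(\rw^2)$.

Finally, by Theorem~\ref{thm:sqrt} the best asymptotic constant in Scott's conjecture lies between $\sqrt2$ and $\sqrt{12}$. We do not know whether subdivided cliques are asymptotically extremal, that is, whether $\Xo(G)\le(1+o(1))\sqrt{2n}$.

\end{document}
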